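# A short proof of quantum diffusion in the block Anderson model, for every block size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu proved time-averaged quantum diffusion for the weakly disordered block Anderson model, with a crossover when the block side reaches the mean free path. We give a short proof of this theorem and of the accompanying local law. It covers all block sizes at once, and it reaches longer times in dimensions $d\le17$.

## 1. Results

Let $d\ge2$. Cut the torus $\mathbb Z_L^d$ into cubic blocks of side $W$, each with $N=W^d$ sites. Let $\Psi$ be the Laplacian, with symbol $\Omega(\xi)=2d-2\sum_j\cos\xi_j$. Let $V$ be block diagonal with independent GOE blocks, normalized within a block by
$$\mathbb EV_{uv}V_{u'v'}=N^{-1}(\delta_{uu'}\delta_{vv'}+\delta_{uv'}\delta_{vu'}).$$
We study $H=\Psi+gV$ for small $g$. Throughout, $g^{-3}\le L\le g^{-A}$ with $A$ fixed, and $W$ is any divisor of $L$. **No constant depends on $W$.** Distances are periodic. Put
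$$\ell=g^{-2}+W,\qquad k=\min(\alpha,1),\qquad \alpha=\begin{cases}1/2&d=2,4,\\ 3/4&d=3,\\ d/3-1&d\ge5.\end{cases}$$

**Theorem A (diffusion and crossover).** For $\delta>0$ there are $c,C>0$ such that the following holds for small $g$. Let $x$ be a site and let $C\ell\le t\le g^{-2-k/2+\delta}$. With probability at least $1-Cg^{1000}$, the measure $\mu_t(y)=\frac1t\int_0^t|(e^{-isH})_{xy}|^2ds$ satisfies
$$\sum_y|y-x|^2\mu_t(y)\ge c\,\ell t,\qquad \mu_t\{|y-x|\ge C\sqrt{\ell t}\}\le\delta .$$

Let $\Sigma=\{0,4,\dots,4d\}\cup\{2d\}$. Fix a compact set $\mathcal I\subset(0,4d)\setminus\Sigma$ and $K\ge1$. For $z=E+i\eta$ with $E\in\mathcal I$ and $0<\eta\le K$, put
$$R=(H-z)^{-1},\qquad S[X]=\mathbb E\,VXV,\qquad Q=1+g^2/\eta,\qquad \Lambda=g^kQ .$$
Let $M$ be the unique solution of $M=(\Psi-z-g^2S[M])^{-1}$ with $\operatorname{Im}M>0$ [HRS].

For deterministic $Y$, write $X\prec Y$ if $\|X\|_{L^q}\le C_{q,\varepsilon}g^{-\varepsilon}Y$ for all $q<\infty$ and $\varepsilon>0$. This implies the usual stochastic domination. It is preserved by products, averages, and maxima over polynomially many indices.

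**Theorem B (local law).** For $\delta>0$ and $g^{2+2k/3-\delta}\le\eta\le K$,
$$\|R-\mathbb ER\|_{\max}\prec\Lambda,\qquad \|\mathbb ER-M\|_{\max}\prec\Lambda Q^{1/2}.$$
If also $d\ge7$ and $\eta\ge g^{2+(d-6)/(d-3)}$, then $\|R\|_{1\to4}\prec1$, and both bounds hold with $g$ in place of $\Lambda$.

### Previous results

For $W=1$, diffusion beyond the kinetic time was proved in expectation for $d\ge3$ by Erdős, Salmhofer and Yau [ESY]. Black, Drogin and Hernández [BDH2] proved the time-averaged, high-probability form for $d\ge2$. Hernández [H] gave a simplified proof of its lower bound, with $1/10$ in place of $k/2$.

For blocks, the only proof I know is Fu's [F]. His notation is $\lambda=1/g$, $H_L=\lambda H$ and $T=t/\lambda$, so that $\ell t=(\lambda^3+\lambda W)T$. His main result, Theorems 1.2 and 1.3, is Theorem A with the exponent $\kappa$ below in place of $k/2$. It requires $W$ to be either fixed or above a power of $\log\lambda$.

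| $d$ | 2, 4 | 3 | 5 | 6 | $\ge7$ |
|---|---|---|---|---|---|
| $\kappa$ in [F] | 2/13 | 2/9 | 2/13 | 2/13 | $\min\{\frac12,\frac{2d-12}{3d-6}\}$ |
| $k/2$ | 1/4 | 3/8 | 1/3 | 1/2 | 1/2 |

Theorem B contains his Theorem 1.1, whose energy windows avoid $\Sigma$ [F, §10.1]. In our normalization that theorem gives:

- errors $g^{1/2}Q^{7/4}$ and $g^{1/2}Q^{9/4}$ for $\eta\ge g^{2+2/9-\delta}$, when $d=2,4,5,6$;
- errors $g^{3/4}Q^{15/8}$ and $g^{3/4}Q^{19/8}$ for $\eta\ge g^{2+6/19-\delta}$, when $d=3$;
- our last assertion for $\eta\ge g^{2+(2d-12)/(3d-6)-\delta}$, when $d\ge7$.

His eigenvector bound (Theorem 1.6) is recovered at the end of §7. We do not reprove his resolvent scaling limit (Theorem 1.5).

### What is new in the proof

1. The Dyson map is holomorphic and almost constant, so Cauchy's estimate makes it a contraction. This replaces the two stability theories of [F, §§9–10].
2. We test the $T$-equation only on plane waves, and measure its error in trace norm.
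3. The resulting operator is self-adjoint, so a variational inequality determines the size of the diffusion constant. No Feshbach reduction or Taylor expansion of a symbol is needed.
4. A Fejér kernel gives both dynamical bounds directly on the torus. There is no infinite-volume ladder and no elliptic approximation.

The framework of Gaussian integration by parts and $\ell^4$ concentration comes from [BDH2], and the $T$-equation from [EKYY]. Lemma 4 replaces the Dyson series by Bourgain's Birman–Schwinger argument [B], using matrix concentration as suggested in [BDH1]. From [F] we take three ideas, all reproved here: separating the trace part of $S$, factoring through a free resolvent, and counting block crossings.

## 2. Notation and standard tools

We write $\|X\|$ for the operator norm, $\|X\|_{\max}$ for the largest modulus of an entry, $|X|=(X^*X)^{1/2}$, and $\mathring X=X-\mathbb EX$. The normalized trace on $\ell^2(\mathbb Z_L^d)$ is $\tau$, and $X[I,J]$ is a block of $X$. The symbols $\operatorname{Tr}$ and $\|\cdot\|_{\rm HS}$ always refer to $N\times N$ matrices.

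Call a matrix *periodic* if it commutes with translations by $W\mathbb Z^d$. Let $\mathcal D$ be the space of periodic block-diagonal matrices, identified with $N\times N$ matrices. Give it the norm
$$\|\sigma\|_*=\inf\{|s|+\|b\|_{\rm HS}:\ \sigma=s+b,\ s\in\mathbb C\}\ \ge\ \|\sigma\| .$$
The matrix $S[X]$ is block diagonal, with blocks $N^{-1}(X[I,I]^{\mathsf T}+\operatorname{Tr}X[I,I])$. Taking the block-diagonal part does not increase the trace norm. Hence
$$\|S[X]\|\le2\|X\|_{\max},\qquad \|S[X]\|_*\le2\min\{\|X\|_{\max},\tau|X|\}\quad\text{for periodic }X. \tag{1}$$

For self-adjoint $X$ we have
$$|X-E-i\eta|^{-1}\le2\int_\eta^\infty\operatorname{Im}(X-E-i\nu)^{-1}\,\frac{d\nu}\nu . \tag{2}$$
To check this for a scalar $X$, integrate only over $\nu\ge|X-E-i\eta|$. The range $\nu\ge1$ contributes at most $2$ to the right side. Also, if $0\le X\le Y$ and $p\ge2$, then $\|X^{1/2}\|_{2\to p}^2=\|X\|_{p'\to p}\le\|Y\|_{p'\to p}$.

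We quote the following facts.

- **(T1)** A smooth function $f$ of independent standard Gaussians satisfies $\|f-\mathbb Ef\|_{L^q}\le C_q\|\,|\nabla f|\,\|_{L^q}$ for $q\ge2$ [P].
- **(T2)** A centered Gaussian Hermitian $n\times n$ matrix satisfies $\mathbb P(\|Y\|\ge s)\le2n\exp(-s^2/(2\|\mathbb EY^2\|))$ [Tr]. In particular $\|V\|\prec1$.
- **(T3)** If a compact hypersurface has a nonzero principal curvature at every point, then a smooth density on it has Fourier transform $O(|y|^{-1/2})$, uniformly in compact smooth families. Bessel functions satisfy $|J_n(s)|\le C|s|^{-1/3}$, uniformly in $n\in\mathbb Z$ [St, Ch. VIII].
- **(T4)** For $d=3$ and the surfaces $\{\Omega=s\}$, the decay in (T3) improves to $O(|y|^{-3/4})$, locally uniformly in $s\in(0,12)\setminus\Sigma$ [Ta, CS].

Fu's diffusion theorem does not need (T4), since $\alpha=1/2$ already gives $k/2>2/9$.

## 3. The free resolvent

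Let $E\in\mathcal I$, $g^2\le\nu\le2K$, $w=E+i\nu$, and $F_\nu=(\Psi-w)^{-1}$.

**Lemma 1.**

(a) We have $\operatorname{Im}(F_\nu)_{00}\asymp1$, so the rows and columns of $F_\nu$ have squared length $\asymp1/\nu$. Moreover,
$$\|F_\nu\|_{\max}\le C,\qquad \|F_\nu^{m+1}\|_{\max}\le C_m\nu^{1/2-m}\ \ (m\ge1),\qquad \|F_\nu[0,0]\|\le CN^{2/3}.$$

(b) For $2\le p\le\infty$, we have $\|\,|F_\nu|\,\|_{p'\to p}\prec1+\nu^{(\alpha+1)(1-2/p)-1}$. This is $\prec g^{k-1}$ for $p=4$. It is $\prec1$ for $p=\infty$, and for $p=2d/(d-3)$ when $d\ge7$.

(c) Sample $y\in[-L/2,L/2)^d$ with probability proportional to $|(F_\nu)_{0y}|^2$. Then $\nu y_1$ has bounded second moment, and $c\le|\nu y_1|\le C$ with probability at least $c$.

*Proof.* The kernel of $F_\nu^m$ is the periodization of the corresponding kernel on $\mathbb Z^d$. The latter is $O(\nu^{-m}e^{-c\nu|y|})$, by shifting the contour in its Fourier integral. Since $\nu L\ge1/g$, we may compute kernels on $\mathbb Z^d$, with errors smaller than every power of $g$.

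We first check the curvature condition in (T3). Put $c_j=\cos\xi_j$. On the tangent vector $\sin\xi_j\,e_i-\sin\xi_i\,e_j$, the Hessian of $\Omega$ equals $2(c_i+c_j)(1-c_ic_j)$. Suppose this vanishes for all $i\ne j$ at a noncritical point. Some $|c_i|<1$, so $c_j=-c_i$ for all $j\ne i$. Then all $|c_j|<1$, all pairwise sums vanish, and $\Omega=2d$. Thus (T3) applies at every level outside $\Sigma$.

Take $\chi\in C_c^\infty((0,4d)\setminus\Sigma)$ equal to $1$ near $\mathcal I$. By the coarea formula,
$$(F_\nu^{m+1})_{0y}=\int\frac{\rho_y(s)\,ds}{(s-w)^{m+1}}+O(1),\qquad \rho_y(s)=\frac{\chi(s)}{(2\pi)^d}\int_{\Omega=s}\frac{e^{i\xi\cdot y}}{|\nabla\Omega|}.$$
By the divergence theorem, $\rho_y'$ is a sum of Fourier transforms of smooth densities, with coefficients $1,y_1,\dots,y_d$. Hence $|\rho_y|\le C(1+|y|)^{-\beta}$ and $|\rho_y'|\le C(1+|y|)^{1-\beta}$, with $\beta=1/2$, or $\beta=3/4$ if $d=3$. It follows that $|\rho_y(s)-\rho_y(E)|\le C|s-E|^\beta$. Since $\int(s-w)^{-m-1}ds=0$ for $m\ge1$,
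$$\|F_\nu^{m+1}\|_{\max}\le C_m\nu^{\beta-m}\qquad(m>\beta). \tag{3}$$
For $d\ge5$, (3) also holds with $\beta=d/3-1$. Indeed, the free propagator is a product of $d$ Bessel functions, so the left side is at most $C_m\int_0^\infty s^{m-d/3}e^{-\nu s}ds$.

(a) The free density of states is continuous and positive near $\mathcal I$, which gives the first claim. Integrating $\partial_\nu F_\nu=iF_\nu^2$ and using (3) gives $\|F_\nu-F_{\nu'}\|_{\max}\le C|\sqrt\nu-\sqrt{\nu'}|$. Take $\nu'=1$ for the entry bound. Take $\nu'=\max(\nu,N^{-2/3})$ and use $\|F_{\nu'}\|\le1/\nu'$ for the block bound.

(b) Take $\beta=\alpha$ and $m=d$ in (3), and interpolate with $\|F_\nu^{m+1}\|\le\nu^{-m-1}$. This gives
$$\|F_\nu^{m+1}\|_{p'\to p}\le C\nu^{(\alpha+1)(1-2/p)-1-m}.$$
Integrate $m$ times from $\nu$ to $1$ to bound $F_\nu$. Then apply (2).

(c) By Plancherel, cubic symmetry and the coarea formula,
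$$\sum_yy_1^2|(F_\nu)_{0y}|^2\asymp\int\frac{|\nabla\Omega|^2}{|\Omega-w|^4}\asymp\nu^{-3},\qquad \sum_yy_1^4|(F_\nu)_{0y}|^2\le C\nu^{-5}.$$
Apply the Paley–Zygmund and Chebyshev inequalities. ∎

**Lemma 2 (no nesting).** Fix $\omega\in\mathbb T^d\setminus\{0\}$. If $E\to E_*\in\mathcal I$ and $\nu\to0$, then
$$\frac\nu{L^d}\sum_{\xi\in(2\pi/L)\mathbb Z_L^d}\frac1{|\Omega(\xi)-w|\,|\Omega(\xi+\omega)-w|}\to0 .$$

*Proof.* Put $f=\nu|\Omega-w|^{-2}$. Since $\nu\ge1/L$, the expression is comparable to $\int\sqrt{f(\xi)f(\xi+\omega)}\,d\xi$. The measures $f\,d\xi$ converge weakly to a measure $\mu$ with a smooth density on $\Gamma=\{\Omega=E_*\}$. Let $B$ be a closed neighbourhood of $\Gamma-\omega$. Cauchy–Schwarz on $B$ and on its complement bounds the upper limit by $C\mu(B)^{1/2}$. So it suffices to show that $\Gamma\cap(\Gamma-\omega)$ is null in $\Gamma$.

Say $\omega_1\ne0$. Write $\xi=(\xi_1,\xi')$ and $v(\xi')=d-E_*/2-\sum_{j\ge2}\cos\xi_j$. On the intersection, $\cos\xi_1=v(\xi')$ and $\cos(\xi_1+\omega_1)=v(\xi'+\omega')$. Eliminating $\xi_1$ gives
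$$|P(\xi')|^2=\sin^2\omega_1,\qquad P(\xi')=v(\xi'+\omega')-e^{i\omega_1}v(\xi').$$
The mean of $P$ is nonzero, because $E_*\ne2d$. If the equation held identically, we would therefore have $\sin\omega_1\ne0$. A trigonometric polynomial of constant modulus is a monomial, so $P$ would be constant. This contradicts $\operatorname{Im}P=-v\sin\omega_1$.

Thus $\xi'$ lies in a null set. Where $\sin\xi_1\ne0$, the surface $\Gamma$ is locally a graph over $\xi'$. The rest of $\Gamma$ is null, since $\xi_1$ is a local coordinate there. ∎

## 4. The Dyson equation

For $\sigma\in\mathcal D$ with $\operatorname{Im}\sigma\ge0$, put
$$M(\sigma)=(\Psi-z-g^2\sigma)^{-1},\qquad \Phi(\sigma)=S[M(\sigma)],\qquad F=M(i)=F_{\eta+g^2}.$$
By Lemma 1(a), $\sigma_0=\Phi(i)$ satisfies $\|\sigma_0\|_*\le C$ and $\operatorname{Im}\sigma_0\ge\tau\operatorname{Im}F\ge4r$, for a constant $r\in(0,1)$. For a suitable constant $C_1$, the set
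$$\mathcal A=\{\sigma\in\mathcal D:\ \|\sigma\|_*\le C_1,\ \operatorname{Im}\sigma\ge r\}$$
therefore contains $i$ and the ball of radius $3r$ about $\sigma_0$.

On $\mathcal A$ we have $\|M(\sigma)\|\le(rg^2)^{-1}$. The resolvent identity gives
$$M(\sigma)=PF=FP',\qquad \|P^{\pm1}\|+\|P'^{\pm1}\|\le C. \tag{4}$$
Here $P=1+g^2M(\sigma)(\sigma-i)$ and $P^{-1}=1-g^2F(\sigma-i)$, and $P'$ is analogous. So the rows and columns of $M(\sigma)$ have length at most $C/g$. Using the resolvent identity again, for $\sigma,\sigma'\in\mathcal A$,
$$\|M(\sigma)-M(\sigma')\|_{\max}\le C\|\sigma-\sigma'\|,\qquad \|M(\sigma)\|_{\max}\le C. \tag{5}$$

**Proposition 3.** For small $g$, the map $\Phi$ has a fixed point $\Theta=\Theta^{\mathsf T}$, continuous in $z$, and $M=M(\Theta)$. If $\|\sigma-\Theta\|_*\le r$, then $\sigma\in\mathcal A$ and
$$\|\sigma-\Theta\|_*\le2\|\sigma-\Phi(\sigma)\|_* .$$

*Proof.* We claim that the diameter of $\Phi(\mathcal A)$ tends to $0$ with $g$, uniformly in $W,L,z$. Granting this, $\Phi=\sigma_0+o(1)$ on the ball of radius $3r$ about $\sigma_0$. By Cauchy's estimate, $\Phi$ is a $\frac12$-contraction of the ball of radius $2r$. The iterates of $\sigma_0$ are symmetric and converge uniformly in $z$ to a fixed point $\Theta=\sigma_0+o(1)$. All the assertions follow.

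To prove the claim, put $a=C_1^2/r$ and $\nu=\eta+ag^2$. For $\sigma\in\mathcal A$, let $\beta=\sigma-ia$. Then $\beta^*\beta\le C_1^2-2ar+a^2=a^2-ar$, so $\|\beta\|\le\varrho a$ for a constant $\varrho<1$. Consequently,
$$\Phi(\sigma)-\Phi(ia)=\sum_{m\ge1}S[T_m],\qquad T_m=F_\nu(g^2\beta F_\nu)^m,\qquad \|T_m\|_{\max}\le C\frac{g^2}\nu\varrho^m .$$
By (1) and dominated convergence, it suffices to show that $\|S[T_m]\|_*\to0$ for each fixed $m$, along any sequence of parameters with $g\to0$. This is clear if $\nu$ stays away from $0$. Passing to a subsequence, we may assume that $\nu\to0$, that $E$ converges, and that $W$ is constant or tends to infinity.

*If $W$ is constant,* then $\beta$ is a bounded combination of finitely many translations, each multiplied by a plane wave with frequency in $(2\pi/W)\mathbb Z^d$. So each entry of $T_m$ is a bounded combination of sums
$$g^{2m}L^{-d}\sum_\xi e^{i\xi\cdot y}\prod_{j=0}^m\bigl(\Omega(\xi+\omega^{(j)})-w\bigr)^{-1}.$$
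If all $\omega^{(j)}$ agree, the sum is $O(\nu^{1/2})$ by Lemma 1(a). Otherwise keep two factors with different shifts, bound the others by $g^{-2}$, and apply Lemma 2.

*If $W\to\infty$,* write $\beta=s+b$ with $|s|+\|b\|_{\rm HS}\le C$, and expand $T_m$. The term without $b$ has entries $O(\nu^{1/2})$. Every other term contains the leading factor $F_\nu$ and a factor $bF_\nu$. By Lemma 1(a),
$$\tau|F_\nu|^2\le\frac C\nu,\qquad \tau|bF_\nu|^2=\frac{\operatorname{Tr}(b^*b\operatorname{Im}F_\nu[0,0])}{\nu N}\le\frac C{\nu N^{1/3}} .$$
By Hölder's inequality, such a term has normalized trace norm $O(N^{-1/6})$. Now (1) finishes the proof. ∎

## 5. The local law

**Lemma 4.** Fix $\varepsilon\in(0,1)$. Outside an event of probability smaller than every power of $g$, we have $|R|\le g^{-2\varepsilon}Q\,|F|$.

*Proof.* Put $\nu_0=\eta+g^{2-\varepsilon}$ and $Y_\nu=g|F_\nu|^{1/2}V|F_\nu|^{1/2}$. By (1) and Lemma 1(b),
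$$\|\mathbb EY_{\nu_0}^2\|\le g^2\nu_0^{-1}\|S[\,|F_{\nu_0}|\,]\|\prec g^\varepsilon .$$
By (T2), we may assume that $\|Y_{\nu_0}\|\le\frac12$. The same bound then holds for all $\nu\ge\nu_0$. Since
$$H-E-i\nu=|F_\nu|^{-1/2}(\text{unitary}+Y_\nu)|F_\nu|^{-1/2},$$
we get $\operatorname{Im}R(E+i\nu)\le2|F_\nu|\le2|F|$. By (2) and $|F|\ge c$, it follows that $|R(E+i\nu_0)|\le C\log(1/g)|F|$. Finally, $|R|\le(\nu_0/\eta)|R(E+i\nu_0)|$ and $\nu_0/\eta\le g^{-\varepsilon}Q$. ∎

From now on $\eta$ is in the range of Theorem B. We may assume $\delta<k/2$, so that $\Lambda Q^{1/2}\le Cg^{3\delta/2}$. The exceptional event of Lemma 4 is negligible in all moments, because $\|R\|\le1/\eta$.

Let $U$ be a deterministic unitary, and put
$$G=\eta RUR^*,\qquad h=\max_x|R|_{xx}.$$
Each $X\in\{R,R^*,G,G^*\}$ has the form $|R|^{1/2}B|R|^{1/2}$ with $\|B\|\le1$. Therefore
$$\|X\|_{\max}\le h,\qquad \tau|X|\le h,\qquad \|X\|_{1\to2}^2\le h/\eta,\qquad \|X\|_{1\to p}^2\le h\,\|\,|R|\,\|_{p'\to p}. \tag{6}$$

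Write $V=\sum_jv_jA_j$ with independent standard Gaussians $v_j$. Then $\partial_jR=-gRA_jR$ and $\partial_jG=-gRA_jG-gGA_jR^*$. For vectors $a,b$ with blocks $a_I,b_I$,
$$\sum_j|a^{\mathsf T}A_jb|^2\le\frac2N\sum_I\|a_I\|_2^2\|b_I\|_2^2\le2\|a\|_4^2\|b\|_4^2 .$$
Thus $|\nabla R_{xy}|\le2g\|R\|_{1\to4}^2$, and the entries of both $R$ and $G$ have gradient at most $Cgh\|\,|R|\,\|_{4/3\to4}$. Apply (T1) and Lemmas 4 and 1(b). The maximum over entries costs a factor $L^{2d/q}$. So for each $\varepsilon>0$ and all large $q$,
$$\bigl\|\,\|\mathring R\|_{\max}+\|\mathring G\|_{\max}\bigr\|_{L^q}\le C_{q,\varepsilon}\,g^{-\varepsilon}\Lambda\,(1+\|h\|_{L^q}). \tag{7}$$
Gaussian integration by parts in $(H-z)R=1$ also gives
$$\mathbb ER-M(\sigma)=g^2M(\sigma)\,\mathbb E\bigl[(S[R]-\sigma)R\bigr]. \tag{8}$$

*Proof of Theorem B.* Suppose for the moment that
$$\|\mathbb ER-M\|_{\max}\le r/2\quad\text{at }E+i\nu\text{ for all }\nu\in[\eta,K]. \tag{9}$$
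Let $m_q$ be the supremum, over these $\nu$, of the $L^q$ norm of $\|R(E+i\nu)\|_{\max}$. At each of these points, (2) gives $\|h\|_{L^q}\le2+Cm_q\log(1/g)$. By (5), (7) and (9),
$$m_q\le C+C_{q,\varepsilon}\,g^{-2\varepsilon}\Lambda(1+m_q).$$
Since $\Lambda\le Cg^\delta$, the last term can be absorbed, and $m_q$ is bounded. Hence
$$h\prec1,\qquad \|\mathring R\|_{\max}+\|\mathring G\|_{\max}\prec\Lambda . \tag{10}$$

Take $\sigma=S[\mathbb ER]$. By (1) and (9), $\|\sigma-\Theta\|_*\le r$. By (1), (6), (8) and (10),
$$\tau|\mathbb ER-M(\sigma)|\prec\Lambda,\qquad \|\mathbb ER-M(\sigma)\|_{\max}\prec g\Lambda\eta^{-1/2}\le\Lambda Q^{1/2}.$$
Now $\sigma-\Phi(\sigma)=S[\mathbb ER-M(\sigma)]$. So (1) and Proposition 3 give $\|\sigma-\Theta\|_*\prec\Lambda$. With (5), we obtain
$$\|S[R]-\Theta\|\prec\Lambda,\qquad \|\mathbb ER-M\|_{\max}\prec\Lambda Q^{1/2}. \tag{11}$$
For small $g$, this improves (9) strictly. At $\eta=K$, (9) holds because $\|R-M\|\le\|gV+g^2\Theta\|\prec g$. By continuity, (9)–(11) hold in the whole range.

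For the last assertion, put $p=2d/(d-3)\in(2,4)$. By (6) and Lemmas 4 and 1(b), $\|R\|_{1\to p}\prec Q^{1/2}$. Lemma 1(b) also gives $\|F\|_{1\to p}\prec1$ and $\|F\|_{2\to p}\prec1/g$. So $M=F+g^2F(\Theta-i)M$ satisfies $\|M\|_{1\to p}\prec1$.

Suppose that $\|R\|_{1\to4}\prec B$ with $B\ge1$. By (T1), $\|\mathring R\|_{\max}\prec gB^2$, so the derivation of (11) works with $gB^2$ in place of $\Lambda$. Then
$$\|R\|_{1\to4}\le\|M\|_{1\to p}+\|R-M\|_{\max}^{1-p/4}\|R-M\|_{1\to p}^{p/4}\prec1+g^{1-p/4}Q^{1/2}B^{2-p/2}.$$
The extra assumption on $\eta$ gives $g^{1-p/4}Q^{1/2}\le C$. So $B$ may be replaced by $B^{2-p/2}$, where $2-p/2<1$. Starting from $B=Q^{1/2}$, finitely many steps give $B\le g^{-\varepsilon}$ for any $\varepsilon>0$. ∎

## 6. The diffusion pole

**Proposition 5.** Let $E\in\mathcal I$ and $g^{2+k/2}\le\eta\le g^2$. Let $\theta\in(2\pi/L)\mathbb Z$ satisfy $\ell|\theta|\le c_0$, a small constant. There is a deterministic $D=D(z,\theta)\asymp\ell$ such that, for every $x$,
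$$\eta\sum_ye^{i\theta(y_1-x_1)}|R_{xy}|^2=\frac{\operatorname{Im}M_{xx}}{1+D\theta^2/\eta}+O(\ell|\theta|)+O_\prec(g^kQ^2).$$

*Proof.* By periodicity, we may take $x$ in block $0$. Let $U$ act on block $I$ as the scalar $e^{i\theta WI_1}$. Let $U_x$ be multiplication by $e^{i\theta(y_1-x_1)}$. Then $\|U-U_x\|\le W|\theta|$. So the left side differs from $G_{xx}$ by at most $W|\theta|\operatorname{Im}R_{xx}$. This is an admissible error, by Theorem B and (5). Put $\hat\eta=\eta/g^2\asymp1/Q$.

**Step 1: the $T$-equation.** Let $Z=\hat\eta U+S[\mathbb EG]$, so that $\|Z\|\prec1$. Gaussian integration by parts in $(H-z)G=\eta UR^*$ gives
$$\mathbb EG=g^2MZM^*+g^2MY,$$
where
$$Y=Z(\mathbb ER-M)^*+\mathbb E[(S[R]-\Theta)G]+\mathbb E[S[\mathring G]R^*].$$
Use (6), (10) and (11). For the first term, also use (8) with $\sigma=\Theta$ and the symmetry of $\mathbb ER-M$. We get $\tau|Y|\prec\Lambda$ and $\|Y\|_{1\to2}\prec\Lambda\eta^{-1/2}$. Therefore
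$$\tau|g^2MY|\prec\Lambda,\qquad \|g^2MY\|_{\max}\prec\Lambda Q^{1/2}.$$

A block translation multiplies $U$ by a constant phase. So $\zeta=U^*Z$ lies in $\mathcal D$, and $U^*MY$ is periodic. With $M_I=M[0,I]$, define a map on $N\times N$ matrices by
$$\mathcal E_\theta X=\frac{g^2}N\sum_Ie^{i\theta WI_1}(M_IXM_I^*)^{\mathsf T}.$$
Multiply the equation for $\mathbb EG$ by $U^*$ and apply $S$. By the trace-norm bound in (1), and by (10),
$$\zeta=\hat\eta+\mathcal E_\theta\zeta+\operatorname{Tr}\mathcal E_\theta\zeta+\mathfrak e,\quad \|\mathfrak e\|\prec\Lambda,\qquad G_{xx}=N(\mathcal E_\theta\zeta)_{xx}+O_\prec(\Lambda Q^{1/2}). \tag{12}$$
Let $\gamma=\hat\eta+\operatorname{Im}\Theta$, so that $c\le\gamma\le C$. The Ward identity $\operatorname{Im}M=g^2M\gamma M^*$ gives an exact version of (12) at $\theta=0$:
$$\gamma=\hat\eta+\mathcal E_0\gamma+\operatorname{Tr}\mathcal E_0\gamma,\qquad \operatorname{Im}M_{xx}=N(\mathcal E_0\gamma)_{xx}. \tag{13}$$

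**Step 2: three properties of $\mathcal E_\theta$.**

(i) *We have $N\|\mathcal E_\theta X\|_{\max}\le C\|X\|$ and $N\|(\mathcal E_\theta-\mathcal E_0)X\|_{\max}\le C\ell|\theta|\,\|X\|$.*

For $x,y$ in block $0$, we have $N(\mathcal E_\theta X)_{yx}=g^2e_x^*MUXM^*e_y$. The rows of $M$ have length at most $C/g$, which gives the first bound. Since $U$ commutes with $\Theta$,
$$\|[U_x,M^{-1}]\|\le\|[U_x,\Psi]\|+g^2\|[U_x-U,\Theta]\|\le Cg^2\ell|\theta| .$$
So the row $e_x^*M(U-1)=e_x^*M(U-U_x)+e_x^*M[U_x,M^{-1}]M$ has length at most $C\ell|\theta|/g$. This gives the second bound.

(ii) *We have $\|\mathcal E_\theta^mX\|\le C2^{-m}\|X\|$.*

A positive matrix is at most its trace, so (13) gives $\mathcal E_0\gamma\le\gamma/2$. Moreover, $\mathcal E_\theta^m$ is a sum of positive maps multiplied by phases, and these maps add up to $\mathcal E_0^m$. For $X\ge0$ and a unit vector $v$, it follows that
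$$|v^*(\mathcal E_\theta^mX)v|\le v^*(\mathcal E_0^mX)v\le C2^{-m}\|X\|.$$
Polarize in $v$, and write a general $X$ as a combination of four positive matrices.

(iii) *The map $\mathcal E_\theta$ is self-adjoint for the Hilbert–Schmidt product.*

We have $\langle X,\mathcal E_\theta X'\rangle=\frac{g^2}N\sum_Ie^{i\theta WI_1}\operatorname{Tr}(\bar XM_IX'M_I^*)$. Take complex conjugates and use $M_I^{\mathsf T}=M_{-I}$.

**Step 3: the size of the diffusion constant.** Put
$$u_\theta=(1-\mathcal E_\theta)^{-1}1,\qquad \varphi_\theta=\operatorname{Tr}\mathcal E_\theta u_\theta=\operatorname{Tr}u_\theta-N .$$
By (i) and (ii), $1\le u_0\le C$ and $\|u_\theta-u_0\|\le C\ell|\theta|$. By (iii), $\varphi_\theta$ is real. We claim that
$$\varphi_0-\varphi_\theta\asymp\Delta:=\frac{g^2}N\sum_I\bigl(1-\cos(\theta WI_1)\bigr)\|M_I\|_{\rm HS}^2\asymp g^{-2}\ell\theta^2. \tag{14}$$

Each term of $\varphi_\theta=\sum_{m\ge1}\operatorname{Tr}\mathcal E_\theta^m1$ is a trigonometric sum with nonnegative coefficients. Keeping only $m=1$ gives $\varphi_0-\varphi_\theta\ge\Delta$. For the converse, $1-\mathcal E_\theta$ is positive definite by (ii) and (iii). Hence
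$$\operatorname{Tr}u_\theta\ge2\langle1,u_0\rangle-\langle u_0,(1-\mathcal E_\theta)u_0\rangle=\operatorname{Tr}u_0-\langle u_0,(\mathcal E_0-\mathcal E_\theta)u_0\rangle .$$
By the formula in (iii), the last inner product is at most $\|u_0\|^2\Delta$. This proves the first comparison in (14).

Next, $2\Delta=g^2\tau|[U,M]|^2$. By (4),
$$[U,M]=M[\Psi,U]M=P[U,F]P' .$$
So we may replace $M$ by the free resolvent:
$$\Delta\asymp g^2\sum_y|F_{0y}|^2\,\mathbb E_v|1-e^{i\theta J}|^2,\qquad J=W\lfloor(v+y_1)/W\rfloor .$$
Here $v$ is uniform on $\{0,\dots,W-1\}$. The variable $J$ rounds $y_1$ to an adjacent multiple of $W$. It has mean $y_1$ and does not change sign, so $\mathbb E_v|J|=|y_1|$. Therefore
$$\max(y_1^2,W|y_1|)\le\mathbb E_vJ^2\le y_1^2+W|y_1| .$$
This is the source of the crossover. Lemma 1(c) now gives $\Delta\le C\theta^2(g^{-4}+Wg^{-2})$. For the lower bound, keep only $cg^{-2}\le|y_1|\le Cg^{-2}$. There $|\theta J|\le1$ if $c_0$ is small, so $|1-e^{i\theta J}|^2\ge\theta^2J^2/2$. This proves (14).

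**Step 4: solving the equation.** Put $a=\hat\eta+\operatorname{Tr}\mathcal E_\theta\zeta$. By (12) and (ii), $\zeta=au_\theta+O_\prec(\Lambda)$ in operator norm. Applying $\operatorname{Tr}\mathcal E_\theta$ and using (i) gives
$$a(1-\varphi_\theta)=\hat\eta+O_\prec(\Lambda).$$
In the same way, (13) gives $\gamma=a_0u_0$ with $a_0(1-\varphi_0)=\hat\eta$. In particular $a_0\asymp1$. By (14), we can write $\varphi_0-\varphi_\theta=D\theta^2/(a_0g^2)$ with $D\asymp\ell$. Then
$$a=\frac{a_0}{1+D\theta^2/\eta}+O_\prec(\Lambda Q).$$
Finally, (i) and (13) give $a_0N(\mathcal E_\theta u_\theta)_{xx}=\operatorname{Im}M_{xx}+O(\ell|\theta|)$. Substitute these into the formula for $G_{xx}$ in (12). ∎

## 7. Proof of Theorem A

We may assume $\delta\le1$. Put $\eta=1/t$ and $\delta'=\delta/(8d)$. Then $\eta\le g^2$ and $g^kQ^2\le4g^{2\delta}$. For $0\le f\le1$, Plancherel's theorem gives
$$\sum_yf(y-x)\mu_t(y)\le\frac{e^2}{2\pi}\int_{\mathbb R}\mathcal R_E(f)\,dE,\qquad \mathcal R_E(f):=\eta\sum_yf(y-x)|R_{xy}|^2\le\operatorname{Im}R_{xx}. \tag{15}$$

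**Exceptional energies.** By (T2), we may assume $\|V\|\le g^{-1/2}$. Then each moment $(H^m)_{xx}$ converges uniformly to the corresponding moment of the free density of states. So $\pi^{-1}\operatorname{Im}R_{xx}\,dE$ converges weakly to that measure, uniformly in all parameters. The limit has no atoms. We can therefore fix $\mathcal I$ so that, for small $g$, its complement contributes at most $\delta'$ to (15).

**The test function.** Let $s>0$, $\rho=s\sqrt{\ell t}$ and $n=\lceil L/\rho\rceil$. Take the Fejér kernel
$$f_s(y)=\Bigl|\frac1n\sum_{j=0}^{n-1}e^{i\theta_jy_1}\Bigr|^2=\sum_{|j|<n}w_je^{i\theta_jy_1},\qquad \theta_j=\frac{2\pi j}L .$$
Here $0\le w_j\le1/n$, $\sum_jw_j=1$ and $|\theta_j|\le2\pi/\rho$. We have $f_s\ge\frac12$ for $|y_1|\le\rho/8$, and $f_s\le\frac14$ for $\rho\le|y_1|\le L/2$. Since $\sqrt{\ell t}\le L$,
$$\sum_j\frac{w_j}{1+c\ell t\theta_j^2}\le\frac{CL}{n\sqrt{\ell t}}\le Cs,\qquad \sum_jw_j\,\ell t\theta_j^2\le Cs^{-2}.$$
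If $\ell/\rho=s^{-1}\sqrt{\ell/t}$ is small, Proposition 5 applies to every $\theta_j$. It gives
$$\int_{\mathcal I}\mathcal R_E(f_s)\,dE\le C(s+\ell/\rho)+O_\prec(g^{2\delta}), \tag{16}$$
$$\int_{\mathcal I}\mathcal R_E(1-f_s)\,dE\le C(s^{-2}+\ell/\rho)+O_\prec(g^{2\delta}). \tag{17}$$

**Conclusion.** Choose a small constant $s=s_-$ in (16) and a large constant $s=s_+$ in (17). Then require $t/\ell$ to be large and $g$ to be small. By Markov's inequality, with probability $1-O(g^{1000})$ the left side of (15) is at most $4\delta'=\delta/(2d)$, both for $f=f_{s_-}$ and for $f=1-f_{s_+}$.

The first bound shows that at least half the mass of $\mu_t$ lies at distance more than $s_-\sqrt{\ell t}/8$ from $x$. This gives the lower bound on the second moment. The second bound gives
$$\mu_t\{|y_1-x_1|\ge s_+\sqrt{\ell t}\}\le\delta/d .$$
The same argument applies to each coordinate, and summing gives the tail bound. ∎

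**Remark (eigenvectors).** Let $(E_j,\psi_j)$ be the eigenpairs of $H$, and put $c_j=\operatorname{Im}(E_j-z)^{-1}$. Since $f_s$ is nonnegative and positive definite,
$$\sum_{x,y}f_s(y-x)|R_{xy}|^2\ge\sum_{x,y}f_s(y-x)(\operatorname{Im}R_{xy})^2\ge\sum_jc_j^2\sum_{x,y}f_s(y-x)|\psi_j(x)\psi_j(y)|^2 .$$
If $\psi_j$ has at least half its mass in a ball of radius $\rho/16$, its inner sum is at least $1/8$. If $E_j$ lies in a fixed compact interval $\mathcal I'$ interior to $\mathcal I$, then $\eta\int_{\mathcal I}c_j^2\,dE\ge c$. By (16), the number of $j$ with both properties is at most $CL^d\bigl(s+\ell/\rho+O_\prec(g^{2\delta})\bigr)$. By Weyl's inequality, $\mathcal I'$ contains at least $cL^d$ eigenvalues.

Take $t=g^{-2-\kappa+\delta}$, and let $\rho/16$ be the radius in [F, Theorem 1.6]. Under the hypotheses of that theorem, $s\asymp g^{\delta/2}$ and $\ell/\rho\le Cg^\delta$. So the localized fraction is $O(g^{\delta/2})$ with probability $1-O(g^{1000})$, which is its conclusion.
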